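\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{q}[thr]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\cs}{\chi_c^{\star}}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\phi}{\varphi}

\title{List packing for graphs of given maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{list packing number} of a graph $G$ is the least $k$ such that, for any lists of size $k$, there are $k$ proper list-colourings that together use every colour of every list. We prove that it is at most $(1+o(1))\mad(G)$, where $\mad$ denotes maximum average degree, and that the same holds for the correspondence packing number. No restriction is placed on the maximum degree. This halves the previous general bound and answers asymptotically a question of Cambie, Cames van Batenburg and Zhu. For correspondence packing, both cliques and very unbalanced complete bipartite graphs show that the bound is asymptotically optimal. As corollaries we obtain asymptotically optimal bounds in terms of arboricity and Euler genus.
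\end{abstract}

\section{Introduction}

In \emph{list colouring}, each vertex $v$ of a graph $G$ comes with a list $L(v)$ of colours, and one looks for a proper colouring in which every vertex uses its own list. In the more general \emph{correspondence colouring} of Dvo\v{r}\'ak and Postle~\cite{DP}, each edge $uv$ specifies its own matching of forbidden pairs between $L(u)$ and $L(v)$. In both settings sparse graphs are easy to colour. Let $\mad(G)$ be the largest average degree of a subgraph of $G$. Repeatedly deleting a vertex of minimum degree shows that $G$ is $\lfloor\mad(G)\rfloor$-degenerate, so lists with more than $\mad(G)$ colours suffice.

Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK1} proposed to ask for much more than one colouring. Given lists of size $k$, a \emph{packing} consists of $k$ proper colourings that use each colour of each list exactly once. The least $k$ that guarantees a packing is the \emph{list packing number} $\chi_\ell^\star(G)$ or, in the correspondence setting, the \emph{correspondence packing number} $\cs(G)$. Always $\chi_\ell^\star(G)\le\cs(G)$. A random member of a packing gives each vertex each of its colours with probability $1/k$. If we only ask for a random colouring with this property, we arrive at the \emph{fractional} packing numbers~\cite{CCDK2,CC}, which describe the strongest form of the flexibility studied by Dvo\v{r}\'ak, Norin and Postle~\cite{DNP}.

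Packings cannot be built efficiently one vertex at a time. To extend a packing to a vertex with $d$ coloured neighbours, we need a perfect matching in what remains of $K_{k,k}$ after $d$ matchings are deleted, and this can fail whenever $k<2d$. Cambie and Cames van Batenburg~\cite{CC} showed that fractional packings can often be built a \emph{layer} at a time instead, which gave them sharp bounds for treedepth and Cartesian products. They also observed that their layering lemma fails for integral packings, already on cycles.

Here we find a kind of layer that does work for integral packings. Any packing of the rest of the graph extends to such a layer, and every graph whose maximum average degree is a little below $k$ contains one. It follows that the greedy bound in terms of $\mad$ remains asymptotically true for packings.

\section{Main results}

The argument by single vertices gives the following.

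\begin{thr}[\cite{CCDK1}]\label{thm:2d}
For $d\ge1$, every $d$-degenerate graph $G$ has $\cs(G)\le 2d$. Equality holds for $K_{d,t}$ when $t$ is large.
\end{thr}

Thus $\cs(G)\le2\mad(G)$ if $G$ has an edge, and to our knowledge the factor $2$ has not been lowered. Better bounds are known at small densities. We have $\cs(G)\le4$ if $\mad(G)<18/5$~\cite{CCZ2}, $\cs(G)\le5$ if $\mad(G)<4$~\cite{CCZ1,CS}, and $\cs(G)\le8$ if $\mad(G)<6$~\cite{CCZ1}. Cambie, Cames van Batenburg and Zhu asked whether the factor can be removed in general.

\begin{q}[\cite{CCZ1,CCZ2}]\label{q:mad}
Does $\mad(G)<k-1$ imply $\cs(G)\le k$?
\end{q}

Already for complete graphs this is close to Yuster's conjecture~\cite{Yus} on factors of independent transversals. Zhang recently proved that conjecture asymptotically~\cite{Z1}, and then obtained the following as a consequence of an Ore-type condition.

\begin{thr}[\cite{Z2}]\label{thm:zhang}
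Every graph of maximum degree $\Delta$ has $\cs(G)\le\Delta+o(\Delta)$.
\end{thr}

We replace maximum degree by maximum average degree, which answers Question~\ref{q:mad} asymptotically. The proof does not use Theorem~\ref{thm:zhang}.

\begin{thr}\label{thm:main}
For every $\delta>0$ there is a $k_0$ such that the following holds for all $k\ge k_0$. If $\mad(G)\le(1-\delta)k$, then every $k$-fold correspondence-cover of $G$ has a packing. Hence, as $\mad(G)\to\infty$,
\[\chi_\ell^\star(G)\le\cs(G)\le(1+o(1))\mad(G).\]
\end{thr}

This is asymptotically sharp for two different reasons. A clique has $\chi_\ell^\star\ge\mad+1$, while $K_{d,t}$ with $t$ large has $\cs=2d>\mad$. The second example also shows that $\mad$ cannot be replaced by degeneracy in the bound on $\cs$.

For graphs of arboricity $a$, the bounds available so far were $2^a$ and $4a-2$; see~\cite{CCZ2}. We obtain the true asymptotics, as well as an asymptotic version of the Map Colour Theorem for packings.

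\begin{cor}
The maximum of $\chi_\ell^\star$, and likewise of $\cs$, is
\begin{enumerate}[(i)]
\item $(2+o(1))a$ over the graphs of arboricity at most $a$;
\item $(1+o(1))\sqrt{6g}$ over the graphs of Euler genus at most $g$;
\item $(1+o(1))\sqrt{2m}$ over the graphs with at most $m$ edges.
\end{enumerate}
\end{cor}
\begin{proof}
The maximum average degree is at most $2a$, $\sqrt{6g}+6$ and $\sqrt{2m}$, respectively. Cliques give the lower bounds, in (ii) by~\cite{RY}.
\end{proof}

We now describe the layers. Throughout the paper we fix
\[0<\eps\le 1/100,\qquad C=\lceil3/\eps\rceil,\qquad K=\eps^{-4}.\]
We write $\deg_U(v)$ for the number of neighbours of $v$ in $U$.

\begin{defi}
A nonempty set $T\subseteq V(G)$ with complement $B$ is a \emph{$k$-layer} if
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} every vertex of $T$ has degree at most $Ck$;
\item\label{L2} $\sum_{v\in U}\bigl(2\deg_B(v)+\deg_U(v)\bigr)\le(1-8\eps)k|U|$ for all $U\subseteq T$;
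\item\label{L3} $T$ has a partition into possibly empty sets $T_1,\dots,T_C$ such that every vertex of $T_q$ has at most $(1-8\eps)k$ neighbours in $B\cup T_1\cup\dots\cup T_q$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:layer}
Every nonempty graph with $\mad(G)\le(1-9\eps)k$ has a $k$-layer.
\end{lem}

\begin{thr}\label{thm:extend}
Let $k$ be large in terms of $\eps$, and let $T$ be a $k$-layer of $G$. For any $k$-fold correspondence-cover of $G$, every packing of its restriction to $G-T$ extends to $G$.
\end{thr}

Theorem~\ref{thm:main} follows from these two statements by induction on $|V(G)|$, with $\eps\le\delta/9$.

\medskip
\noindent\textbf{Outline}\\
Lemma~\ref{lem:layer} is proved in Section~\ref{sec:layer}, and Theorem~\ref{thm:extend} in Sections~\ref{sec:schedule}--\ref{sec:finish}. Section~\ref{sec:schedule} turns \ref{L2} into a schedule, which says at what random times the vertices of $T$ should be coloured. Section~\ref{sec:rows} uses it to define $k$ random colourings that together use each colour about once in expectation, and in which distant vertices are independent. Section~\ref{sec:couple} couples these colourings so that they are almost disjoint. The few remaining gaps are filled in Section~\ref{sec:finish}.

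\section{Definitions, notation and technical tools}\label{sec:def}

Graphs are finite and simple. We write $y_+=\max\{y,0\}$ and $[k]=\{1,\dots,k\}$.

\begin{defi}
A \emph{$k$-fold correspondence-cover} of $G$ consists of pairwise disjoint sets $L(v)$ of $k$ \emph{colours}, one for each vertex, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. Two matched colours are said to \emph{conflict}. A \emph{colouring} picks one colour from each list, no two of them conflicting. A \emph{packing} is a sequence of colourings $c_1,\dots,c_k$ with $\{c_1(v),\dots,c_k(v)\}=L(v)$ for all $v$. We call the indices $i\in[k]$ \emph{rows}. In a \emph{partial packing} some $c_i(v)$ may be undefined, no colour is used twice, and no row contains two conflicting colours.
\end{defi}

List colouring is the case in which the matchings join copies of equal colours.

We use Brouwer's fixed point theorem, the inequalities of Chernoff and Azuma, and the Lov\'asz Local Lemma~\cite{AS}. We also use Bernstein's inequality in the following form. If $Z_1,\dots,Z_n\ge0$ are independent and $\EE e^{Z_i/A}\le A$ for all $i$, then their sum is within $\eta n$ of its mean with probability at least $1-2e^{-cn}$, where $c=c(A,\eta)>0$. Three further results are needed.

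\begin{lem}[Haxell~\cite{Hax}]\label{lem:haxell}
If the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.
\end{lem}

\begin{lem}[Lov\'asz~\cite{Lov}]\label{lem:submod}
Let $\Psi$ be a submodular function on the subsets of a finite set, with $\Psi(\emptyset)=0$. Let $y_U\ge0$ for each subset $U$, and put $\pi_v=\sum_{U\ni v}y_U$. Then $\sum_Uy_U\Psi(U)\ge\int_0^\infty\Psi(\{v:\pi_v>t\})\,dt$.
\end{lem}

\begin{lem}[Debreu~\cite{Deb}]\label{lem:debreu}
Consider finitely many players, each with a nonempty compact convex set of strategies in a Euclidean space, and a continuous payoff that is concave in the player's own strategy. Suppose that each player is restricted to a nonempty compact convex set of feasible strategies, which depends continuously on the strategies of the others. Then there is a choice of feasible strategies in which each player maximises their payoff over their feasible set.
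\end{lem}

In Sections~\ref{sec:schedule}--\ref{sec:finish} we fix a $k$-layer $T$, a $k$-fold cover of $G$, and a packing $c_1,\dots,c_k$ on $B=V(G)\setminus T$. Unless stated otherwise, vertices, neighbours and colours are then those of $G[T]$. For $v\in T$ put $\beta_v=\deg_B(v)/k$, and let $L_i(v)$ be the set of colours in $L(v)$ that conflict with no colour of $c_i(B)$. Since we have a packing on $B$, and by \ref{L2} for $U=\{v\}$,
\begin{equation}\label{eq:root}
|L_i(v)|\ge(1-\beta_v)k,\qquad |\{i:x\in L_i(v)\}|\ge(1-\beta_v)k,\qquad \beta_v\le\tfrac12-4\eps
\end{equation}
for all rows $i$ and all $x\in L(v)$. We choose $\eta>0$ small in terms of $\eps$, then $\zeta>0$ small in terms of $\eta$, and finally $k$ large. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\eps,\eta,\zeta$, but not on $k$, the graph or the cover.

\section{Finding a layer}\label{sec:layer}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
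Write $V=V(G)$, $n=|V|$ and $d=(1-8\eps)k$, so that $2|E(G)|\le(1-\eps)dn$. For $B\subseteq V$ define
\[W_0(B)=V,\qquad W_{j+1}(B)=B\cup\{v\in W_j(B):\deg_{W_j(B)}(v)>d\}.\]
Start with $B=\emptyset$. As long as possible, add to $B$ a \emph{block} of one of the following types:
\begin{enumerate}[(a)]
\item a vertex outside $B$ of degree greater than $Ck$;
\item a minimal set $U\subseteq V\setminus B$ such that more than $d|U|/2$ edges of $G[B\cup U]$ meet $U$;
\item a vertex of $W_C(B)\setminus B$.
\end{enumerate}
When this stops, $T=V\setminus B$ satisfies \ref{L1} and \ref{L2}, and also \ref{L3} with $T_q=W_{C-q}(B)\setminus W_{C-q+1}(B)$. It remains to exclude that $B=V$ at the end, so suppose this happens.

Let $Y_j$ be the set of vertices that lie in $W_j(B)\setminus B$ at some moment. Then $Y_0\supseteq\dots\supseteq Y_C$, so we can fix $j\in[C]$ with $|Y_{j-1}\setminus Y_j|\le n/C$. Put two tokens on every edge. Each $v\in Y_j$ takes one token from each edge joining it to $Y_{j-1}$ or to a block added before its own. It thus gets more than $d$ tokens. For each block $U$ of type (b), the set $U'=U\setminus Y_{j-1}$ takes both tokens from each edge joining $U'$ to $U$ or to an earlier block. By the minimality of $U$, it gets at least $d|U'|$ tokens.

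An edge used by $U'$ has an end outside $Y_{j-1}$ whose block is not earlier than that of the other end. So nobody else takes a token from it, and no edge gives away more than two tokens. The blocks of type (c) lie in $Y_j$, and there are at most $n/C$ blocks of type (a). Hence $2|E(G)|\ge(1-2/C)dn>(1-\eps)dn$, a contradiction.
\end{proof}

\section{A schedule for colouring a layer}\label{sec:schedule}

The colourings will be built in rounds, numbered in \emph{decreasing} order. We keep track of two bounds on what has happened at $v$ before round $j$. The number $F_v(j)$ bounds the probability that $v$ has been coloured in a given row. The number $\phi_v(j)$ bounds the expected number of rows that have used a given colour of $v$. For $F,\phi\in[0,1]^T$ and $U\subseteq T$, write $F(U)=\sum_{v\in U}F_v$ and
\[d_v(U)=\frac1k\sum_{u\in N(v)\cap U}F_u,\qquad D_v=\beta_v+\eps+d_v(T),\qquad \Lambda_v=\beta_v+\eps+\frac1k\sum_{u\in N(v)}\phi_u.\]
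Informally, $D_v$ bounds the proportion of $L(v)$ that is blocked in a row, and $\Lambda_v$ bounds the proportion of rows in which a colour is blocked. The goal of this section is the following lemma.

\begin{lem}\label{lem:schedule}
There are an integer $\ell=\ell(\eps,\zeta)$, integers $s_v\ge0$, and numbers $0\le F_v(j)\le\phi_v(j)\le1$ that are nonincreasing in $j=0,1,\dots$, with the following properties for all $v\in T$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $F_v(j)=\phi_v(j)=1$ for $j\le s_v$, and $\phi_v(s_v+\ell)\le\zeta$.
\item\label{S2} $|s_u-s_v|=O(\log k)$ for every neighbour $u$ of $v$.
\item\label{S3} Put $p_v(j)=F_v(j-1)-F_v(j)$ and $f_{v,j}(\sigma)=\min\{F_v(j),\sigma\phi_v(j)\}$. Let $s_v<j\le s_v+\ell$, and compute $D_v,\Lambda_v$ from $F(j-1),\phi(j-1)$. Then $p_v(j)\le\zeta$, we have $D_v\le1$ if $p_v(j)>0$, and for all $\sigma\in[0,1]$,
\[f_{v,j-1}(\sigma)-f_{v,j}(\sigma)\le p_v(j)\cdot\begin{cases}1&\text{if }\sigma\ge D_v,\\ \sigma(1-\Lambda_v)_+/D_v&\text{if }\sigma<D_v.\end{cases}\]
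\end{enumerate}
\end{lem}

We construct the schedule for $j=0,1,\dots$ while maintaining a weighted form of \ref{L2}. A \emph{state} is a triple $(F,\phi,a)$ with $0\le F_v\le\phi_v\le1$ and $3\eps\le a_v\le4\eps$ for all $v$, such that
\begin{equation}\label{eq:sparse}
\Phi(U):=\sum_{v\in U}\bigl(F_v-(\beta_v+a_v)(F_v+\phi_v)-\phi_vd_v(U)\bigr)\ge0\quad\text{for all }U\subseteq T.
\end{equation}
By \ref{L2}, the constant functions $F=\phi=1$ and $a=4\eps$ form a state. Taking $U=\{v\}$ shows that $\phi_v\le F_v/(3\eps)$ in every state. Multiplying $F_v$ and $\phi_v$ by a common factor in $[0,1]$ preserves \eqref{eq:sparse}, because the new value of $\Phi(U)$ lies between $\Phi(U)$ and $\Phi(U\setminus\{v\})$.

Let $g\in[0,1]^T$ and $h\in[0,\zeta]^T$, and let $\alpha>0$ be small. The corresponding \emph{move} replaces $F_v,\phi_v,a_v$ by
\[(1-h_v)F_v,\qquad \phi_v-h_v\psi_v,\qquad a_v-\alpha g_v,\qquad\text{where }\psi_v=\min\Bigl\{\phi_v,\frac{F_v(1-\Lambda_v)_+}{D_v}\Bigr\}.\]
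This preserves $F_v\le\phi_v$. Call $v$ \emph{ready} if $g_v>0$ and $\phi_vD_v<(1-\eps)F_v$. The next lemma says that a move can reduce $F(T)$ by a proportion much larger than $\alpha$. Put $\rho=1+\eps^2/(16C)$ and $\mu=\eps^3/(8C)$.

\begin{lem}\label{lem:move}
There is a $c_0=c_0(\eps,\zeta)\in(0,1)$ such that the following holds for every integer $I\ge1$, with $\alpha=(\mu/\rho)^I$ and $c=c_0\mu^I$. For each state and each $g$ we can choose $h$, supported on ready vertices, so that \eqref{eq:sparse} holds after the move and
\begin{equation}\label{eq:progress}
\sum_vh_vF_v+\sum_v(1-g_v)F_v\ge cF(T).
\end{equation}
Moreover, this can be done so that the result of the move depends continuously on the state and on $g$.
\end{lem}

\begin{proof}
Write $M=F(T)$ and assume for now that $M>0$. Call $v$ \emph{heavy} if $\phi_vD_v+F_v\Lambda_v>(1-\eps)F_v$, and \emph{light} if $\phi_vD_v+F_v\Lambda_v<F_v$. A vertex may be both.

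\smallskip\noindent\emph{A linear condition.}
Expanding \eqref{eq:sparse}, we see that the changes to $F$ and $\phi$ increase $\Phi(U)$ by at least
\[\sum_{v\in U}h_v\Bigl(\psi_vD_v+F_v\Lambda_v-F_v+2\eps F_v-\frac1k\sum_{u\in N(v)\setminus U}(\psi_vF_u+\phi_uF_v)-\zeta C\psi_v\Bigr).\]
The last term accounts for the products $h_uh_v$. If $v$ is heavy then $\psi_vD_v+F_v\Lambda_v\ge(1-\eps)F_v$. Since $\psi\le\phi\le F/(3\eps)$, the bracket is then at least $F_v(\eps/2-d_v(T\setminus U)/\eps)$. Lowering $a$ adds at least $\alpha\sum_{v\in U}g_vF_v$. So a vector $h'$ supported on heavy vertices preserves \eqref{eq:sparse} if
\begin{equation}\label{eq:linear}
\Phi(U)+\alpha\sum_{v\in U}g_vF_v+\sum_{v\in U}h'_vF_v\Bigl(\frac\eps2-\frac{d_v(T\setminus U)}{\eps}\Bigr)\ge0\quad\text{for all }U\subseteq T.
\end{equation}
A light vertex has $\psi_v=\phi_v$, so increasing its $h_v$ only scales $F_v$ and $\phi_v$ by a common factor. Call a pair $h',h''\ge0$ \emph{admissible} if $h'$ is supported on ready heavy vertices and satisfies \eqref{eq:linear}, $h''$ is supported on ready light vertices, and $h=h'+h''$ is at most $\zeta$ and satisfies \eqref{eq:progress} strictly. Such an $h$ gives a move as required.

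\smallskip\noindent\emph{An admissible pair exists.}
Let $Z$ be the set of vertices that have $g_v<1/2$ or are not heavy. Suppose first that $F(Z)\ge\eps\mu^IM/4$. The vertices of $Z$ with $g_v\ge1/2$ and $F_v>0$ are ready and light. Take $h''=\zeta$ on them, $h''=0$ elsewhere, and $h'=0$. The left side of \eqref{eq:progress} is at least $\zeta F(Z)$, which suffices.

Now suppose that $F(Z)<\eps\mu^IM/4$, and let $S$ be the set of ready vertices outside $Z$. For $h'\in[0,\zeta]^S$, let $\Psi_{h'}(U)$ be the left side of \eqref{eq:linear} with its second term lowered to $\frac\alpha4F(U\setminus Z)$. As a polynomial in the indicator vector of $U$, this has degree two, and the coefficient belonging to an edge $uv$ is
\[\frac1k\Bigl(\frac{h'_u+h'_v}{\eps}F_uF_v-\phi_uF_v-\phi_vF_u\Bigr)\le0.\]
Hence $\Psi_{h'}$ is submodular. Maximise $\sum_vh'_vF_v$ subject to $\Psi_{h'}\ge0$; note that $h'=0$ is feasible. By linear programming duality and Lemma~\ref{lem:submod}, there is a vector $\pi\ge0$ such that the maximum is at least
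\begin{equation}\label{eq:dual}
\int_0^\infty\Phi(\{\pi>t\})\,dt+\frac\alpha4\sum_{v\notin Z}F_v\pi_v+\zeta\sum_{v\in S}F_v\Bigl(1+\frac\eps2\pi_v-\frac1{\eps k}\sum_{u\in N(v)}F_u(\pi_v-\pi_u)_+\Bigr)_+.
\end{equation}
All three terms are nonnegative. We show that one of them exceeds $c_0\mu^IM$.

Put $t_q=\rho^q\eps/(4C)$ and $X_q=\{v:\pi_v\le t_q\}$ for $q\ge0$, and let $X_{-1}=\emptyset$. If $F(X_I)<M/2$, then the second term is at least $\alpha t_IM/16=t_0\mu^IM/16$. Otherwise take the least $q\ge0$ with $F(X_q)\ge\mu^{I-q}M/2$. Then
\[F(X_q)\ge\mu^IM/2,\qquad F(X_{q-1})\le\mu F(X_q),\qquad F(Z)\le\tfrac\eps2F(X_q).\]
For any $X\subseteq T$, comparing $\Phi(T\setminus X)$ with $\Phi(T)\ge0$ gives
\[\Phi(T\setminus X)\ge\sum_{v\in X}(\phi_vD_v+3\eps F_v-F_v)\ge2\eps F(X)-F(X\cap S)-F(Z),\]
because $\phi_vD_v\ge(1-\eps)F_v$ outside $S\cup Z$. So if $F(X_{q+1}\cap S)\le\eps F(X_q)$, then the interval $[t_q,t_{q+1}]$ contributes at least $(t_1-t_0)\frac\eps2F(X_q)$ to the first term.

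We are left with the case $F(X_{q+1}\cap S)>\eps F(X_q)$. As $\sum_vF_vd_v(X_{q-1})\le CF(X_{q-1})$, the vertices with $d_v(X_{q-1})>\eps^2/4$ have total $F$-weight at most $\frac\eps2F(X_q)$. Let $v$ be any other vertex of $X_{q+1}\cap S$. If $q\ge1$, then every $u\notin X_{q-1}$ has $\pi_u\ge\rho^{-2}\pi_v$, and so
\[\frac1{\eps k}\sum_{u\in N(v)}F_u(\pi_v-\pi_u)_+\le\frac{\pi_v}\eps\Bigl(C(1-\rho^{-2})+\frac{\eps^2}4\Bigr)\le\frac\eps2\pi_v.\]
If $q=0$, the same expression is at most $Ct_1/\eps\le1/2$. Thus the third term of \eqref{eq:dual} is at least $\zeta\eps F(X_q)/4$. For small enough $c_0$, an optimal $h'$ and $h''=0$ therefore form an admissible pair.

\smallskip\noindent\emph{Continuity.}
For the pair just found, \eqref{eq:linear} is strict whenever $U$ meets the support of $h'$. For other $U$ it holds in every state. Being ready, heavy or light is an open condition. So the same pair stays admissible when the state and $g$ change slightly. For a fixed state and $g$, the admissible pairs form a convex set. A partition of unity now gives a continuous choice of admissible pairs on the region $M>0$. When $M=0$ we take $h=0$. The result of the move is continuous there too, since $F$ and $\phi$ tend to $0$ with $M$ and a move does not increase them.
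\end{proof}

Each vertex can afford only about $\eps/\alpha$ moves, and neighbours have to make their moves at similar times. We find suitable starting times as a fixed point.

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Take $\alpha$ and $c$ from Lemma~\ref{lem:move}, and put $\lambda=c/2$ and $\ell=\lfloor\eps/\alpha\rfloor-3$. Since $c/\alpha=c_0\rho^I$, we can fix $I$ so large that $\ell\ge1$ and
\begin{equation}\label{eq:I}
100c^{-2}e^{-\lambda(\ell-1)}\le3\eps\zeta.
\end{equation}
Let $n=|T|$ and $\mathcal W=\{\omega\in[1,\infty)^T:\sum_v\omega_v\le2n\}$. Write $\langle y\rangle=\min\{1,y_+\}$.

Given $\omega\in\mathcal W$, put $r_v=\lambda^{-1}\log\omega_v$ and start from the state $F=\phi=1$, $a=4\eps$. In step $j=1,2,\dots$, first make the move of Lemma~\ref{lem:move} with
\[g_v=\bigl\langle\min\{j-r_v,\ r_v+\ell+3-j\}\bigr\rangle,\]
and then multiply $F_v$ and $\phi_v$ by $\langle r_v+\ell+1-j\rangle$. Call the results $F_v(j)$ and $\phi_v(j)$. Each $g_v$ is positive in at most $\ell+3$ steps, so $a_v\ge3\eps$ throughout and we always have a state. The numbers $F_v(j)$ are continuous in $\omega$ and vanish for $j\ge r_v+\ell+1$.

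If $F_v(j-1)>0$ and $g_v<1$ in step $j$, then $j<r_v+1$. Writing $M_j=\sum_vF_v(j)$, we therefore get from \eqref{eq:progress} that
\[M_j\le(1-c)M_{j-1}+|\{v:j<r_v+1\}|.\]
As $M_0=n$ and $e^\lambda(1-c)\le1-c/4$, it follows that
\[\sum_{j\ge0}e^{\lambda j}M_j\le\frac4c\sum_v\ \sum_{0\le j<r_v+1}e^{\lambda j}\le\frac{24}{c^2}\sum_v\omega_v\le\frac{48n}{c^2}.\]
Consequently the formula
\[\omega'_v=1+\frac{c^2}{100}\sum_{j\ge0}e^{\lambda j}F_v(j)+\frac1{4Ck}\sum_{u\in N(v)}\omega_u\]
defines a continuous map from $\mathcal W$ to itself. Let $\omega$ be a fixed point, and put $s_v=\lfloor r_v\rfloor$.

Nothing happens at $v$ in the steps $j\le s_v$. The fixed point equation gives $F_v(j)\le100c^{-2}e^{-\lambda(j-r_v)}$, so \eqref{eq:I} and $\phi_v\le F_v/(3\eps)$ yield \ref{S1}. It also gives $\omega_u\le4Ck\,\omega_v$ for all adjacent $u,v$, which yields \ref{S2}.

For \ref{S3}, let $s_v<j\le s_v+\ell$. In this step the multiplier at $v$ is $1$, so only the move matters. Write $F,\phi$ and $F',\phi'$ for the values at $v$ before and after it. Then $p_v(j)=h_vF\le\zeta$, and there is nothing to prove if $h_v=0$. Otherwise $v$ is ready, so $D_v\le1$. We have $F'=(1-h_v)F$ and $\phi'\ge(1-h_v)\phi$, whence $f_{v,j-1}(\sigma)-f_{v,j}(\sigma)\le h_vF$ for all $\sigma$. If $\sigma<D_v$, then $\sigma\phi\le(1-\eps)F\le F'$. In this case the difference equals $\sigma h_v\psi_v$, which is at most $p_v(j)\sigma(1-\Lambda_v)_+/D_v$.
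\end{proof}

\section{Balanced random colourings}\label{sec:rows}

We define a random process for each row. It has two phases, and each vertex draws at most one colour in each phase.

Split the rows into \emph{groups}, each of size between $\sqrt k$ and $2\sqrt k$. Let $W=\lceil\log^2k\rceil$, and assign the shifts $0,\dots,W-1$ cyclically to the groups. An edge $uv$ is \emph{cut} in the rows of a group with shift $\nu$ if $\lfloor(s_u+\nu)/W\rfloor\ne\lfloor(s_v+\nu)/W\rfloor$. By \ref{S2}, each edge is cut in at most $\zeta k$ rows. The first phase ignores the cut edges, which will limit the range of dependence.

A \emph{rule of weight} $\theta\in[0,1]$ for $v$ assigns numbers $Q(A,x)\in[0,K/k]$ to all $A\subseteq L(v)$ and $x\in L(v)$, in such a way that
\begin{itemize}
\item $Q(A,x)=0$ for $x\notin A$;
\item $\sum_xQ(A,x)\le\theta$, with equality if $|A|\ge\eps k/2$;
\item $|Q(A,x)-Q(A',x)|\le K|A\triangle A'|/k^2$ for $x\in A\cap A'$.
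\end{itemize}
A \emph{strategy} for $v$ consists of a number $\theta_v\in[0,1]$ and a rule $Q_{v,j}$ of weight $\theta_v$ for each $j$ with $s_v<j\le s_v+\ell$. The strategies for $v$ form a compact convex set.

\medskip\noindent\textbf{First phase in row $i$.}
Each vertex $v$ independently picks a time $\tau_v$, where $\PP(\tau_v=j)=p_v(j)$ for $s_v<j\le s_v+\ell$. With the remaining probability, which is at most $\zeta$, it gets no time. We run through the rounds $j$ in decreasing order. Let $A_{v,j}$ be the set of colours in $L_i(v)$ that do not conflict, along an uncut edge, with a colour drawn before round $j$. If $\tau_v=j$, then $v$ draws $x$ as its \emph{first colour} with probability $Q_{v,j}(A_{v,j},x)$, and it draws a blank with the remaining probability. Draws in the same round are conditionally independent.

\medskip
Call $v$ \emph{crowded} if it has a time $j$ and more than $\sum_{u\in N(v)}F_u(j-1)+\eps k/2$ of its neighbours have a larger time. Since $\PP(\tau_u>j)\le F_u(j-1)$, this has probability at most $\zeta$ given $\tau_v$, by Chernoff's inequality. With $D_v$ as in \ref{S3},
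\begin{equation}\label{eq:uncrowded}
\text{if $\tau_v=j$ and $v$ is not crowded, then }|L(v)\setminus A_{v,j}|\le(D_v-\eps/2)k\le(1-\eps/2)k.
\end{equation}
The \emph{usage} $m_{v,j}(x)$ is the expected number of rows in which $v$ draws $x$ in round $j$.

\begin{lem}\label{lem:balance}
The strategies can be chosen so that $\theta_v\ge1-2\zeta$ and $1-2\zeta\le\sum_jm_{v,j}(x)\le1+K\zeta$ for all $v$ and all $x\in L(v)$.
\end{lem}

\begin{proof}
Given $\tau_v=j$, the distribution of $A_{v,j}$ does not depend on the strategy of $v$. So $m_{v,j}$ is linear in that strategy, and it is continuous in all strategies jointly. Call a strategy of $v$ feasible if
\begin{equation}\label{eq:feasible}
\sum_{j'>j}m_{v,j'}(x)\le\phi_v(j)+K\zeta\quad\text{for all }j\ge0\text{ and }x\in L(v).
\end{equation}
The zero strategy always satisfies these inequalities strictly, so the feasible set depends continuously on the other strategies. Let the payoff of $v$ be $\min_x\sum_jm_{v,j}(x)$, and take the strategies provided by Lemma~\ref{lem:debreu}. The payoff of $v$ is at most $\theta_v$. It therefore suffices to fix $v$ and the strategies of all other vertices, and to find a feasible strategy for $v$ with payoff at least $1-2\zeta$.

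We first show that, if $s_v<j\le s_v+\ell$ and $p_v(j)>0$, then
\begin{equation}\label{eq:blocked}
\sum_{i=1}^k\PP(x\notin A_{v,j}\text{ in row }i\mid\tau_v=j)\le\Lambda_vk\quad\text{for all }x\in L(v).
\end{equation}
Without the conditioning, \eqref{eq:root} and \eqref{eq:feasible} bound the sum by $\beta_vk+\sum_{u\in N(v)}(\phi_u(j)+K\zeta)\le(\Lambda_v-\eps/2)k$. Before round $j$, the conditioned process is the one in which $v$ never draws. Couple it with the unconditioned process by using the same times at all other vertices and coupling each draw optimally. The two processes agree before round $s_v+\ell$. Consider the probability that a given colour outside $L(v)$ has been drawn in exactly one of them after $t$ further rounds, and let $e_t$ be its maximum over such colours. In the next round, a given colour lies in exactly one of the two corresponding sets $A$ with probability at most $K/k+Cke_t$. The definition of a rule gives
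\[e_{t+1}\le e_t+\frac{2K}k\Bigl(\frac Kk+Cke_t\Bigr),\qquad e_0=0.\]
Thus $e_t=O(k^{-2})$ for $t\le\ell$. Summing over the $k$ rows and the at most $Ck$ colours that conflict with $x$, we see that the conditioning changes the sum in \eqref{eq:blocked} by $O(1)$. This proves \eqref{eq:blocked}.

Let $b=\lfloor\eps k/2\rfloor$. For a linear order on $L(v)$, the \emph{greedy function} $R(A,\cdot)$ gives the $r$-th element of $A$ the value $2(b+1-r)_+/(b(b+1))$, and vanishes outside $A$. Let $S$ be an initial segment of the order, of size $\sigma k$. Then $\sum_{x\in S}R(A,x)\ge\min\{1,|A\cap S|/b\}$. If $\sigma\ge D_v$, this equals $1$ for $A=A_{v,j}$ unless $v$ is crowded, by \eqref{eq:uncrowded}. If $\sigma<D_v$, it is at least $|A\cap S|/(D_vk)$, and we can apply \eqref{eq:blocked}. In both cases \ref{S3} shows that the usage $m$ obtained by following $R$ in round $j$ satisfies
\begin{equation}\label{eq:greedy}
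\sum_{x\in S}m(x)\ge(1-\zeta)k\bigl(f_{v,j-1}(\sigma)-f_{v,j}(\sigma)\bigr).
\end{equation}
This is trivially true also when $p_v(j)=0$.

Let $\mathcal R$ be the convex hull of the functions $(A,x)\mapsto y(x)R(A,x)$, with $R$ greedy and $y\in[0,1]^{L(v)}$. Let $\mathcal P_j$ be the set of usage vectors that members of $\mathcal R$ produce in round $j$, and put
\[\mathcal D_j=(1-\zeta)\cdot\Bigl\{z\in[0,\phi_v(j)]^{L(v)}:\sum_xz(x)\le F_v(j)k\Bigr\}.\]
For a vector $w\ge0$, the maximum of $w\cdot z$ over $\mathcal D_j$ is $(1-\zeta)k\int_0^\infty f_{v,j}(|\{w>t\}|/k)\,dt$. Order $L(v)$ by decreasing $w$ and integrate \eqref{eq:greedy} over the sets $S=\{w>t\}$. This shows that the maximum of $w\cdot z$ over $\mathcal D_{j-1}$ is at most its maximum over $\mathcal P_j+\mathcal D_j$. The latter set is compact, convex and closed downwards in the nonnegative orthant. Hence, by the separation theorem,
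\[\mathcal D_{j-1}\subseteq\mathcal P_j+\mathcal D_j.\]
Start with the constant vector $1-\zeta$, which lies in $\mathcal D_{s_v}$, and apply this inclusion for $j=s_v+1,\dots,s_v+\ell$. The final remainder has entries at most $\zeta$, by \ref{S1}. We obtain $R_j\in\mathcal R$ with usages $m_j$ such that $\sum_{j'>j}m_{j'}(x)\le\phi_v(j)$ for all $j,x$, and $\sum_jm_j(x)\ge1-2\zeta$ for all $x$.

Finally we raise the weight to $1$ by setting
\[Q_{v,j}(A,x)=R_j(A,x)+\frac{1-\sum_{x'}R_j(A,x')}{\max\{|A|,\eps k/2\}}\qquad\text{for }x\in A.\]
The values of $R_j$ are at most $5/(\eps k)$, and for $x\in A\cap A'$ they differ by at most $25|A\triangle A'|/(\eps k)^2$. The corresponding bounds for $Q_{v,j}$ are $7/(\eps k)$ and $(29\eps^{-2}+60\eps^{-3})|A\triangle A'|/k^2$. So $Q_{v,j}$ is a rule of weight $1$. Under the $R_j$, the expected number of blanks at $v$ over all rows is at most $2\zeta k$. The added term therefore raises the total usage of each colour by at most $4\zeta/\eps\le K\zeta$. The strategy is feasible and has payoff at least $1-2\zeta$.
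\end{proof}

We fix these strategies. First colours can still conflict along a cut edge, or if they are drawn in the same round. The second phase repairs this. Split each set $T_q$ of \ref{L3} into $\lceil C/\eta\rceil$ \emph{batches}, minimising the number of edges inside batches. Then each vertex has at most $\eta k$ neighbours in its own batch. Order the batches consistently with $T_1,\dots,T_C$, and fix an order of the vertices in each batch.

\medskip\noindent\textbf{Second phase in row $i$.}
There is one round for each batch, in order. A vertex $v$ of the current batch is \emph{unhappy} if it has no first colour, or if its first colour conflicts with another first colour or with a second colour from an earlier batch. An unhappy $v$ draws a \emph{second colour}. It is uniform among the colours of $L_i(v)$ that do not conflict with the latest colour, as of the start of the round, of any vertex in this or an earlier batch. By \ref{L3} there are at least $8\eps k$ choices. A second colour is \emph{cancelled} if it conflicts with the second colour of an earlier vertex of the same batch.

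\medskip
By construction, the latest colours of the vertices, with the cancelled ones left out, contain no conflict. Moreover, given all previous draws, any draw produces any given colour with probability at most $K/k$. Call a draw \emph{irregular} if it is made, in either phase, by a vertex that turns out unhappy in that row.

\begin{lem}\label{lem:irregular}
For every colour $x$, the expected number of draws of $x$ over all rows lies in $[1-\eta,1+\eta]$, and the expected number of irregular draws of $x$ is at most $\eta$.
\end{lem}

\begin{proof}
Let $x\in L(v)$. We treat two cases together. Either $E_i$ is the sure event and $\kappa=1$, or $E_i$ is the event that $x$ is the first colour of $v$ in row $i$ and $\kappa=K/k$. For $u\in T$ put $z_u=\sum_i\PP(E_i\text{ holds and $u$ is unhappy in row }i)$.

Expose all times first, and then the first draws one by one. With probability at most $2\zeta$, the vertex $u$ has no time or is crowded. Otherwise it draws a blank with conditional probability at most $2\zeta$, by \eqref{eq:uncrowded} and Lemma~\ref{lem:balance}. So the probability that $E_i$ holds and $u$ has no first colour is at most $4\zeta\kappa$.

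The first colours of $u$ and a neighbour $w$ can conflict only if $uw$ is cut or $\tau_u=\tau_w$. The expected number of such rows is at most $2\zeta k$. Given the times, the conflict and $E_i$ occur together with probability at most $\kappa K/k$. Finally, a second colour conflicts with the first colour of $u$ with conditional probability at most $K/k$. Altogether,
\[z_u\le(4+2CK)\zeta\kappa k+\frac Kk\sum_wz_w,\]
where $w$ runs over the neighbours of $u$ in earlier batches. The number of batches depends only on $\eps$ and $\eta$, and $\zeta$ is small in terms of these. Induction over the batches gives $z_u\le\eta\kappa k/(2K)$ for all $u$.

Take $u=v$. The first case bounds the expected number of second draws of $x$ by $\eta/2$. The second case bounds the expected number of irregular first draws of $x$ by $\eta/2$. Together with Lemma~\ref{lem:balance}, this gives both claims.
\end{proof}

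\section{Making the colourings disjoint}\label{sec:couple}

Put $\gamma=2^{-10CK}$. It is important that $\gamma$ depends only on $\eps$, so that $\eta$ is much smaller than $\gamma$.

\begin{lem}\label{lem:almost}
The packing on $B$ extends to a partial packing of $G$ for which there are sets $A_i(v)\subseteq L_i(v)$, consisting of colours that conflict with no colour used in row $i$, such that the following hold for all $v\in T$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} At most $\sqrt\eta\,k$ colours of $L(v)$ are unused, and each $x\in L(v)$ conflicts with at most $\sqrt\eta\,k$ unused colours.
\item\label{P2} In each row, at most $\sqrt\eta\,k$ neighbours of $v$ are uncoloured.
\item\label{P3} Each $A_i(v)$ has size at least $\gamma k$, and each $x\in L(v)$ lies in $A_i(v)$ for at least $\gamma k$ rows $i$.
\item\label{P4} For each $S\subseteq L(v)$, at most $\eta k$ rows $i$ have $|L_i(v)\cap S|\ge\eps\gamma k$ but $|A_i(v)\cap S|<\eps\gamma^2k$.
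\end{enumerate}
\end{lem}

We run the processes of Section~\ref{sec:rows} so that rows in one group are independent, while different groups avoid each other. The draws are simulated by the soft local time construction of Popov and Teixeira~\cite{PT}.

\begin{proof}
\emph{One group.}
Regard the blank at $v$ as an extra symbol of $v$. For each group $\Gamma$ and each symbol $x$, take a Poisson process $\Pi_{\Gamma,x}$ of rate $1$ on $[0,\infty)$, and a pointer starting at $0$. For fixed $\Gamma$ these processes are independent. Run the rows of $\Gamma$ side by side, performing the draws of each round in a fixed order consistent with the order inside the batches.

Each draw is independently declared \emph{private} with probability $3\eta$, and is then made with fresh randomness. Otherwise it is \emph{public}. To make a public draw at $v$ from a distribution $Q$, move the pointer of each symbol $x$ of $v$ at speed $Q(x)$, until one of the pointers reaches a new point of its process. That symbol is the outcome. By memorylessness, given the past of the group, the outcome has distribution $Q$ and the duration is an independent exponential variable of mean $1$. So the rows of $\Gamma$, including the durations of their draws, are independent, and each follows the process of Section~\ref{sec:rows}.

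We say that an event is \emph{very likely} if it fails with probability $\exp(-\Omega(\sqrt k))$. Let $m_\Gamma(x)\le4K/\sqrt k$ be the expected number of public draws of the colour $x$ in $\Gamma$. This is also the expected final position of its pointer. Each row advances the pointer by at most $K/k$ times a sum of two exponential variables. By Bernstein's inequality, it is very likely that
\begin{equation}\label{eq:pointer}
\text{the pointer of $(\Gamma,x)$ ends between }m^-_\Gamma(x)\text{ and }m^+_\Gamma(x),\quad\text{where }m^\pm_\Gamma(x)=m_\Gamma(x)\pm\eta|\Gamma|/k.
\end{equation}

\smallskip\noindent\emph{All groups.}
Lemma~\ref{lem:irregular} gives $1-4\eta\le\sum_\Gamma m_\Gamma(x)\le1-2\eta$. The event that $\Pi_{\Gamma,x}$ has a point in $[0,m^+_\Gamma(x)]$ has probability at most $m^+_\Gamma(x)$, and these numbers sum to at most $1$. For each colour $x$ we can therefore couple the processes $\Pi_{\Gamma,x}$ of the different groups so that these events are pairwise disjoint. We do so independently for different colours. This does not change the distribution of any single group.

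A public draw of a colour $x$ is \emph{primary} if it stops at the first point of $\Pi_{\Gamma,x}$. If \eqref{eq:pointer} holds for all $\Gamma$, then $x$ has at most one primary draw. Let $c_i(v)$ be the latest colour of $v$ in row $i$ if it comes from a primary draw and is not cancelled. Otherwise leave $c_i(v)$ undefined. Let $A_i(v)$ be the set of colours in $L_i(v)$ that conflict with no colour drawn in row $i$. If \eqref{eq:pointer} holds everywhere, we obtain a partial packing. We now fix $v$ and show that each of the four properties is very likely.

For \ref{P1}, let $Y$ be any fixed set of at most $Ck$ colours. For each $x\in Y$, the probability that some $\Pi_{\Gamma,x}$ has a point below $m^-_\Gamma(x)$ is at least $\sum_\Gamma(1-e^{-m^-_\Gamma(x)})\ge1-6\eta$. These events are independent for different $x$. In view of \eqref{eq:pointer}, very likely all but $7C\eta k$ colours of $Y$ have a primary draw. Such a colour is used unless this draw is irregular. In a single row, the conditional probabilities that the draws land in $Y$ sum to at most $2CK$, so the number of such draws has a bounded exponential moment. By Lemma~\ref{lem:irregular} and Bernstein's inequality in each group, very likely at most $(C+1)\eta k$ irregular draws land in $Y$. Thus at most $\sqrt\eta\,k$ colours of $Y$ are unused. We apply this to the $k+1$ sets in \ref{P1}.

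For \ref{P2}, fix a row. The neighbours of $v$ make at most $2Ck$ draws in it. A neighbour is left uncoloured only if one of its draws is private, repeats a colour already drawn in the group, or is cancelled. For each draw, this has conditional probability at most $3\eta+4K/\sqrt k+K\eta$. Azuma's inequality gives \ref{P2}.

For \ref{P3} and \ref{P4}, fix a row $i$ and a set $S'\subseteq L_i(v)$ of size at least $\eps\gamma k$. Each draw by a neighbour of $v$ eliminates at most one colour of $S'$, and any given colour with conditional probability at most $K/k$. Split these draws into at most $9CK$ runs of at most $k/(4K)$ consecutive draws. If $r$ colours survive at the start of a run, then by Chernoff's inequality at least $r/2$ survive it with probability $1-e^{-\Omega(r)}$. Hence
\begin{equation}\label{eq:survive}
\PP\bigl(|A_i(v)\cap S'|<2\gamma|S'|\bigr)\le e^{-\Omega(k)}.
\end{equation}
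Taking $S'=L_i(v)$ gives the first half of \ref{P3}. For the second half, each $x\in L(v)$ lies in $L_i(v)$ for at least $k/2$ rows, and in each of them it survives with probability at least $(1-K/k)^{2Ck}\ge4\gamma$. Chernoff's inequality in each group finishes the argument. For a fixed $S$, \eqref{eq:survive} and independence show that a given group contains $\eta\sqrt k$ rows of the kind counted in \ref{P4} with probability $\exp(-\Omega(k^{3/2}))$. A union bound over the at most $\sqrt k$ groups and the $2^k$ sets $S$ gives \ref{P4}.

\smallskip\noindent\emph{All vertices.}
Let $\mathcal E_v$ be the event that one of \ref{P1}--\ref{P4} fails at $v$, or that \eqref{eq:pointer} fails for a colour of $L(v)$. We have shown that $\PP(\mathcal E_v)\le\exp(-\Omega(\sqrt k))$. The times, Poisson processes and other random choices belonging to different vertices are independent.

All rows of a group have the same cut edges. In a component formed by the uncut edges, the numbers $s_u$ differ by less than $W$, so the first phase there takes at most $W+\ell$ rounds. The second phase takes $O(1)$ rounds. In each round information travels along at most one edge, and no group consults the draws of another. Hence $\mathcal E_v$ is determined by the random choices within distance $O(\log^2k)$ of $v$. By \ref{L1}, it is mutually independent of all but $\exp(O(\log^3k))$ of the events $\mathcal E_u$. The Local Lemma gives an outcome in which none of these events occurs.
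\end{proof}

\section{Completing the packing}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Take the partial packing of Lemma~\ref{lem:almost}. At each $v\in T$ there are as many uncoloured rows as unused colours. Pair them arbitrarily, and call the resulting pairs $(i,x)$ the \emph{gaps} at $v$. By \ref{P1} there are at most $\sqrt\eta\,k$ of them. A \emph{switch} for the gap $(i,x)$ is a triple of distinct rows $i_1,i_2,i_3$, all coloured at $v$, such that
\[c_{i_1}(v)\in A_i(v),\qquad c_{i_2}(v)\in A_{i_1}(v),\qquad c_{i_3}(v)\in A_{i_2}(v),\qquad x\in A_{i_3}(v).\]
Performing it gives these four colours to the rows $i,i_1,i_2,i_3$ respectively, and so closes the gap.

We count the switches for a given gap. Let $S_3$ be the set of colours $c_{i_3}(v)$ with $x\in A_{i_3}(v)$. By \ref{P1} and \ref{P3}, $|S_3|\ge\gamma k/2$. By \eqref{eq:root} and double counting, at least $(\frac12+2\eps)k$ rows $i_2$ satisfy $|L_{i_2}(v)\cap S_3|\ge2\eps|S_3|$. By \ref{P1} and \ref{P4}, at least $k/2$ of them are coloured at $v$ and satisfy $|A_{i_2}(v)\cap S_3|\ge\eps\gamma^2k$. Let $S_2$ be the set of their colours at $v$. Every row $i_1$ has $|L_{i_1}(v)\cap S_2|\ge4\eps k$, so all but $\eta k$ rows have $|A_{i_1}(v)\cap S_2|\ge\eps\gamma^2k$. At least $\gamma k/2$ of these have $c_{i_1}(v)\in A_i(v)$. Discarding the triples with a repeated row, we find at least
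\[N=\lceil\eps^2\gamma^5k^3/3\rceil\]
switches. Keep exactly $N$ for each gap.

Two switches for different gaps \emph{clash} if they are at the same vertex and share a row, or if they give conflicting colours to the same row at adjacent vertices. A switch at $v$ has at most $9\sqrt\eta\,k^3$ clashes of the first kind. For the second kind, consider one of its four assignments, say of the colour $y$ to the row $i'$. Let $u$ be a neighbour of $v$ with a colour $y'$ that conflicts with $y$. If $i'$ is uncoloured at $u$ or $y'$ is unused, then at most $k^2$ switches at $u$ give $y'$ to $i'$, since the gap and one of the three rows are determined. By \ref{P1} and \ref{P2}, this case covers at most $2\sqrt\eta\,k$ neighbours. At any other neighbour two consecutive rows of the triple are determined, so there are at most $2\sqrt\eta\,k^2$ such switches. In total, a switch clashes with at most
\[(17+8C)\sqrt\eta\,k^3\le N/2\]
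others.

By Lemma~\ref{lem:haxell} we can pick one switch for each gap so that no two clash. Perform them all. Every vertex now uses each of its colours in exactly one row. Within a row, a newly assigned colour does not conflict with an old one, by the choice of the sets $A_i(v)$. Nor does it conflict with another new one, as there are no clashes. We have obtained a packing of $G$ that extends the given one.
\end{proof}

\section{Concluding questions}

The exact form of Question~\ref{q:mad} remains open. Our proof needs $k$ to be very large in terms of $\eps$. It gives only a weak error term, and it says nothing about small densities such as that of planar graphs. An intermediate goal would be the following.

\begin{q}
Is there a constant $c$ such that $\cs(G)\le\mad(G)+c$ for every graph $G$?
\end{q}

The graphs $K_{2a}$ and $K_{a,t}$, with $t$ large, both have arboricity $a$ and both need $2a$ colours. This suggests an exact statement in terms of arboricity, which is known for $a\le2$~\cite{CCZ2}.

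\begin{q}
Does every graph of arboricity $a\ge1$ satisfy $\cs(G)\le2a$?
\end{q}

Finally, the equality in Theorem~\ref{thm:2d} concerns correspondence-covers. We do not know whether, for ordinary lists, maximum average degree can be replaced by degeneracy in Theorem~\ref{thm:main}.

\end{document}
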